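\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\defect}{\operatorname{def}}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\csig}{\underline{\sigma}}
\numberwithin{equation}{section}

\begin{document}

\title[Flags, Circuits and Matrices by Exchange]{Non-splitting Flags, Iterated Circuits and $\csig$-Matrices: an Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

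\begin{abstract}
Cattani and Dickenstein showed that $\csig$-matrices, iterated circuits and non-splitting flags give the same value for the dual defect of the toric variety of a configuration $A$. We deduce their two identities from one exchange step on chains of flats in a Gale dual of $A$. The proof needs no induction on the configuration and no homogenization, and it is valid over every infinite field. In characteristic zero we add short proofs that the common value is the dual defect and that it is also computed by Cayley decompositions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be an irreducible complex projective variety. The closure of the set of hyperplanes tangent to its smooth locus is the dual variety $X^\vee$, and the {\em dual defect}
$$\defect(X)=\codim X^\vee-1$$
measures how far $X^\vee$ is from being a hypersurface.

We are concerned with the toric variety $X_A\subset\mathbb P^{n-1}$ parametrized by the monomials whose exponents are the columns $a_1,\dots,a_n$, possibly repeated, of an integer matrix $A$ of rank $d+1$. Set $m=n-d-1$. We always take $A$ to be {\em homogeneous}, so that its row span contains $(1,\dots,1)$, and {\em non-pyramidal}, so that each column lies in the span of the others. There are four combinatorial descriptions of $\defect(X_A)$. We list them here and give the definitions later.

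\begin{enumerate}
\item[i)] Dickenstein, Feichtner and Sturmfels \cite[Corollary~4.5]{DFS} proved by tropical methods that $\defect(X_A)=n-1-\rho(A)$. Here $\rho(A)$ is the largest rank of a {\em $\csig$-matrix}, which is obtained by appending to $A$ a maximal chain of supports of vectors in $\ker A$.

\medskip

\item[ii)] Esterov \cite{E1,E2} characterized the vanishing of the defect by means of {\em iterated circuits}; another proof is due to Forsg{\aa}rd \cite{Fo}. Cattani and Dickenstein \cite{CD} refined this criterion to a numerical invariant $\iota(A)$.

\medskip

\item[iii)] Curran and Cattani \cite{CC} proved that the defect vanishes exactly when the maximal length $\lambda(A)$ of a {\em non-splitting flag} in a Gale dual of $A$ is $m-1$.

\medskip

\item[iv)] Furukawa and Ito \cite{FI} expressed the defect as a maximum over the {\em Cayley decompositions} of $A$.
\end{enumerate}

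The main result of \cite{CD}, Theorems~2.7 and~3.8 there, is that the identities
\begin{equation}\label{eq:flags}
n-1-\rho(A)=m-1-\lambda(A)
\end{equation}
and
\begin{equation}\label{eq:circuits}
n-1-\rho(A)=d-\iota(A)
\end{equation}
hold for every homogeneous non-pyramidal configuration over a field of characteristic zero. Our aim is a simpler proof of this result.

The argument is as follows. Take a complete flag of flats in a Gale dual and add up the vectors in each flat. Up to additive constants, $\rho(A)$ is the largest dimension of the span of these sums, and $\iota(A)$ is the largest number of non-splitting steps in such a flag. Both maxima equal $\lambda(A)$, because a chain of flats with independent sums can be lowered, one flat at a time, until its ranks are $1,2,3,\dots$, and it is then a non-splitting flag. This is Lemma~\ref{lem:exchange}.

In \cite{CD}, identity \eqref{eq:flags} is proved by induction on $m$, with a different reduction for each of the two inequalities. One of these reductions leaves the class of homogeneous configurations, and the proof rests on five lemmas, among them \cite[Lemma~22]{CC} and two comparisons of a configuration with its homogenization. Lemma~\ref{lem:exchange} replaces all of this. It also supplies a step that is missing in the proof of \eqref{eq:circuits} in \cite{CD}; see Example~\ref{ex:strict}.

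The ingredients are not new. The relation \eqref{eq:balance} behind the exchange is standard, and it is used in the proof of \cite[Lemma~3.5]{CD}. The lowering of a chain of flats is due, in the language of exterior algebra, to Zharkov \cite[proof of Lemma~5]{Z}, who applied it to Orlik--Solomon algebras. Our contribution is to see that it yields both identities at once. The correspondence between iterated circuits and chains of supports, or of flats, appears in \cite[\S2]{CD} and in the recent work of Checa and Kaihnsa \cite[\S2.1]{CK}. The latter authors treat vertical polynomial systems over $\C$. They obtain a codimension formula in which an iterated circuit is weighted by the dimension of a Minkowski sum, and they recover criterion iii) by relating the non-splitting condition to independence of the sums. Selyanin \cite{S} has recently given a combinatorial proof that iii) and iv) agree; he quotes \eqref{eq:flags} and \eqref{eq:circuits} from \cite{CD}.

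\medskip

We prove \eqref{eq:flags} in Section~\ref{sec:flags} (Theorem~\ref{th:flags}) and \eqref{eq:circuits} in Section~\ref{sec:circuits} (Theorem~\ref{th:circuits}). These two sections contain the whole proof, over any infinite field, and use only elementary linear algebra. Section~\ref{sec:cayley} is a complement. There we show directly that the common value is $\defect(X_A)$ and that it is given by the Gale dual form of iv), two facts for which \cite{CD} relies on \cite{DFS} and \cite{FI}.

\section{Chains of Flats and $\csig$-Matrices: Proof of \eqref{eq:flags}}\label{sec:flags}

In this section we fix the notation, prove the exchange lemma, and derive \eqref{eq:flags} from it.

Let $\K$ be an infinite field, for instance any field of characteristic zero. Let $A=(a_1,\dots,a_n)$ be a homogeneous non-pyramidal configuration spanning $\K^{d+1}$, so that its affine dimension is $d$. The space $W=\ker A\subset\K^n$ has dimension $m=n-d-1$. The coordinate functions $b_i\in W^*$, $b_i(w)=w_i$, form the {\em Gale dual} $B$ of $A$. For a subset $X$ of $[n]=\{1,\dots,n\}$, let $L_A(X)$ and $L_B(X)$ be the linear spans of the $a_i$ and of the $b_i$ with $i\in X$, and put
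$$\rank X=\dim L_B(X),\qquad \fs(X)=\sum_{i\in X}b_i .$$
Our two hypotheses on $A$ say that $\fs([n])=0$ and that no $b_i$ is zero. By linear duality,
\begin{equation}\label{eq:ann}
L_B(X)\ \text{ is the annihilator of }\ W_X=\{w\in W:\ w|_X=0\}.
\end{equation}

\begin{definition}\label{def:flag}
A set $F\subset[n]$ is a {\em flat} if $F=\{i: b_i\in L_B(F)\}$. A {\em flag} of length $\ell$ is a chain of flats $\emptyset=F_0\subset F_1\subset\dots\subset F_\ell$ with $\rank F_j=j$; it is {\em complete} if $\ell=m$. Its $j$-th step is {\em non-splitting} if $\fs(F_j)\notin L_B(F_{j-1})$, and the flag is non-splitting if all its steps are. We write $\lambda(A)=\lambda(B)$ for the greatest length of a non-splitting flag.
\end{definition}

\begin{definition}\label{def:rho}
Let $\csig=\{S_1\subset S_2\subset\cdots\}$ be a maximal chain of supports of non-zero vectors of $W$. The {\em $\csig$-matrix} $M_{\csig}(A)$ consists of the rows of $A$ followed by the indicator vectors of the $S_j$. The largest rank of such a matrix is denoted by $\rho(A)$.
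\end{definition}

We need two standard facts about flats.

\begin{lemma}\label{lem:flats}
\leavevmode
\begin{enumerate}
\item[i)] Let $F\subsetneq F'$ be flats, and let $G_1,\dots,G_k$ be the flats of rank $\rank F+1$ with $F\subset G_h\subset F'$. Then the sets $G_h\setminus F$ partition $F'\setminus F$. In particular, the maximal chains of flats are the complete flags.
\item[ii)] The flats are the zero sets $\{i:w_i=0\}$ of the vectors $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
An index $i\in F'\setminus F$ lies in exactly one $G_h$, namely the flat whose span is $L_B(F\cup\{i\})$. This proves i). Zero sets are clearly flats. Conversely, if $F$ is a flat, then by \eqref{eq:ann} no $b_i$ with $i\notin F$ vanishes on all of $W_F$. Since $\K$ is infinite, some $w\in W_F$ has zero set exactly $F$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:exchange}
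Let $F_1\subset\dots\subset F_\ell$ be flats, of any ranks, such that $\fs(F_1),\dots,\fs(F_\ell)$ are linearly independent. Then $\ell\le\lambda(A)$.
\end{lemma}

\begin{proof}
Among all such chains of length $\ell$, take one with $\sum_j\rank F_j$ minimal, and set $F_0=\emptyset$. Fix $j\geq1$ and apply Lemma~\ref{lem:flats}~i) to $F_{j-1}\subsetneq F_j$. We get
\begin{equation}\label{eq:balance}
\fs(F_j)=\fs(G_1)+\dots+\fs(G_k)-(k-1)\,\fs(F_{j-1}).
\end{equation}
The span of the $\fs(F_i)$ with $i\neq j$ contains $\fs(F_{j-1})$ but not $\fs(F_j)$, so it misses some $\fs(G_h)$. Replacing $F_j$ by $G_h$ therefore gives a chain with independent sums, and minimality forces $F_j=G_h$. Hence $\rank F_j=j$ for all $j$.

Now $\fs(F_1),\dots,\fs(F_{j-1})$ are $j-1$ independent vectors of $L_B(F_{j-1})$, so they span it. Thus $\fs(F_j)\notin L_B(F_{j-1})$, and the chain is a non-splitting flag.
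\end{proof}

For a complete flag $\cF$, let $\nu(\cF)$ be the number of its non-splitting steps, and let $\delta(\cF)$ be the dimension of the span of $\fs(F_1),\dots,\fs(F_m)$.

\begin{corollary}\label{cor:max}
$\lambda(A)=\max_\cF\nu(\cF)=\max_\cF\delta(\cF)$.
\end{corollary}

\begin{proof}
Completing a longest non-splitting flag shows that $\lambda(A)\le\max\nu$. At a non-splitting step, $\fs(F_j)$ is outside the span of the earlier sums, so $\nu(\cF)\le\delta(\cF)$. Finally, $\cF$ has a subchain of $\delta(\cF)$ flats with independent sums, so $\delta(\cF)\le\lambda(A)$ by Lemma~\ref{lem:exchange}.
\end{proof}

We can now prove the first identity.

\begin{theorem}\label{th:flags}
For every homogeneous non-pyramidal configuration $A$ over an infinite field,
$$n-1-\rho(A)=m-1-\lambda(A).$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:flats}, the rule $S_j=[n]\setminus F_{m-j}$, $1\le j\le m$, matches the maximal chains of supports $\csig$ with the complete flags $\cF$. The map $\K^n\to W^*$, $u\mapsto\sum u_ib_i$, has the row span of $A$ as its kernel. It sends the indicator vector of $S_j$ to $\fs(S_j)=-\fs(F_{m-j})$. Since $\fs(F_0)=\fs(F_m)=0$, it follows that
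\begin{equation}\label{eq:rank}
\rank M_{\csig}(A)=d+1+\delta(\cF).
\end{equation}
Corollary~\ref{cor:max} now gives $\rho(A)=d+1+\lambda(A)=n-m+\lambda(A)$.
\end{proof}

\section{Iterated Circuits: Proof of \eqref{eq:circuits}}\label{sec:circuits}

In this section we read a complete flag from the top down as an iterated circuit, and obtain \eqref{eq:circuits} from the first equality in Corollary~\ref{cor:max}. We write $d(Z)$ for the affine dimension of a finite family of vectors $Z$.

\begin{definition}\label{def:circuit}
An {\em iterated circuit} in $A$ is a sequence $I=(I_1,\dots,I_p)$ of disjoint subsets of $[n]$ such that, for each $j$, the images of the $a_i$, $i\in I_j$, in
$$\K^{d+1}/L_A(I_1\cup\dots\cup I_{j-1})$$
form a minimally linearly dependent family $\tilde I_j$. We set
$$\eta(I)=\sum_{j=1}^p d(\tilde I_j),\qquad \iota(A)=\max_I\eta(I).$$
\end{definition}

\begin{remark}
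This is the invariant $\iota(A)$ of \cite{CD}. Since $A$ is homogeneous, the condition on $I_1$ says that it is an affine circuit. In \cite[Definition~2.1]{CD}, a block that projects to a doubled point is listed as a separate case. Such a block is minimally dependent unless the point is the origin, and in that case deleting it changes neither the spans nor $\eta$. The summands of $\eta$ are printed as $d(I_j)$ in \cite[(2.3)]{CD}; the sentence after that formula and \cite[Example~2.2]{CD} show that they are taken after projection, as here.
\end{remark}

\begin{lemma}\label{lem:step}
Let $F$ be a flat, let $G\subset F$, and put $D=F\setminus G$. Let $\tilde D$ be the family of images of the $a_i$, $i\in D$, modulo $L_A([n]\setminus F)$. Then $\tilde D$ is minimally linearly dependent if and only if $G$ is a flat of rank $\rank F-1$. In that case
$$d(\tilde D)=\begin{cases}|D|-2&\text{if }\fs(F)\in L_B(G),\\ |D|-1&\text{if }\fs(F)\notin L_B(G).\end{cases}$$
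\end{lemma}

\begin{proof}
The linear relations among the $a_i$, $i\in F$, modulo $L_A([n]\setminus F)$ are the restrictions $w|_F$ with $w\in W$. By Lemma~\ref{lem:flats}~ii), their zero sets are the intersections of $F$ with flats, that is, the flats contained in $F$. The minimally dependent sets are the minimal supports of non-zero relations. They are therefore the complements in $F$ of its maximal proper subflats, which are its subflats of rank $\rank F-1$.

For such a $D$, the relations of $\tilde D$ are the $w|_D$ with $w\in W_G$, and they form a line. So $d(\tilde D)$ is $|D|-2$ if their coefficients add up to zero, and $|D|-1$ otherwise. The coefficients of $w|_D$ add up to $\fs(F)(w)$. By \eqref{eq:ann}, this vanishes for all $w\in W_G$ exactly when $\fs(F)\in L_B(G)$.
\end{proof}

The second identity follows by adding up these dimensions.

\begin{theorem}\label{th:circuits}
For every homogeneous non-pyramidal configuration $A$ over an infinite field,
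$$n-1-\rho(A)=d-\iota(A).$$
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:step} repeatedly, starting from $F=[n]$. It shows that the iterated circuits are the sequences of successive differences of the chains of flats
$$[n]=F_m\supset F_{m-1}\supset\dots\supset F_{m-p},\qquad \rank F_j=j.$$
Continuing such a chain down to $F_0=\emptyset$ adds non-negative terms to $\eta$, so $\iota(A)$ is attained on a complete flag. For any complete flag $\cF$ the $m$ differences partition $[n]$, and Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:eta}
\eta(I)=n-2m+\nu(\cF).
\end{equation}
By Corollary~\ref{cor:max}, $\iota(A)=n-2m+\lambda(A)$. Thus $d-\iota(A)=m-1-\lambda(A)$, which equals $n-1-\rho(A)$ by Theorem~\ref{th:flags}.
\end{proof}

This completes the proof of \eqref{eq:flags} and \eqref{eq:circuits}. The following example shows that $\nu$ and $\delta$ can differ on an individual flag, so that the exchange is needed for \eqref{eq:circuits} as well.

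\begin{example}\label{ex:strict}
Take $n=6$, $m=3$, $d=2$, and let $A$ have Gale dual
$$B=(e_1,\ -e_1,\ e_2,\ e_1-e_2,\ e_3,\ -e_1-e_3).$$
The complete flag $\{1,2\}\subset\{1,2,3,4\}\subset[6]$ has sums $0,e_1,0$, so $\nu=0$ and $\delta=1$. By \eqref{eq:eta} and \eqref{eq:rank}, its iterated circuit and its $\csig$-matrix satisfy $d-\eta(I)=2$ and $n-1-\rank M_{\csig}(A)=1$. The proof of \eqref{eq:circuits} in \cite{CD} goes through the assertion that these two numbers always agree \cite[Theorem~2.6]{CD}. The computation there gives only an inequality, since the rank of a block triangular matrix may exceed the sum of the ranks of its diagonal blocks.
\end{example}

\section{The Dual Defect and Cayley Partitions}\label{sec:cayley}

In this section $\K$ has characteristic zero. We relate $\lambda(A)$ to the defect and to description iv) through the rank of one matrix. Nothing here is used in the preceding sections.

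\begin{definition}
A {\em Cayley partition} is a partition $\cP$ of $[n]$ into non-empty blocks $P$ with $\fs(P)=0$. We denote by $\tau(B)$ the minimum of $\sum_{P\in\cP}(\rank P-1)$ over all Cayley partitions.
\end{definition}

These partitions are the Gale duals of Cayley decompositions, and the formula of Furukawa and Ito translates into $\defect(X_A)=m-1-\tau(B)$; see \cite[\S4.1]{CD} and \cite[Corollary~3.10]{S}. The equality $\lambda(B)=\tau(B)$ is deduced from \cite{FI} in \cite[Theorem~4.16]{CD}. Its first direct proof, which uses Rado's theorem and lemmas from \cite{CC,CD}, is due to Selyanin \cite[Theorem~2.1]{S}.

Choose a basis of $W$, so that the $b_i$ become column vectors in $\K^m$. In the field $R=\K(t_1,\dots,t_m)$ put $x_i=\langle b_i,t\rangle$, and define
$$H(B)=\sum_{i=1}^n\frac{b_i\,b_i^T}{x_i},\qquad \mu=\mu(B)=\rank_R H(B).$$
This is the logarithmic Jacobian of the Horn--Kapranov map \cite{K}. A change of basis replaces $H(B)$ by $gH(B)g^T$ with $g\in GL_m(\K)$, and so preserves the $\K$-span of the minors of each size.

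The first lemma uses contraction of a non-splitting line, as in \cite{CC}. The line is located by a pole.

\begin{lemma}\label{lem:pole}
$\mu(B)\le\lambda(B)$.
\end{lemma}

\begin{proof}
We use induction on $m$, and may assume $\mu\ge1$. A non-zero $\mu\times\mu$ minor of $H(B)$ is homogeneous of degree $-\mu$, so it has a pole along some hyperplane $x_i=0$. Choose the basis so that $b_i=e_1$; then some $\mu\times\mu$ minor has a pole along $t_1=0$. Let $F$ be the rank-one flat containing $i$, and write $\fs(F)=c\,e_1$. We have
$$H(B)=\frac{c}{t_1}\,e_1e_1^T+H',$$
where $H'$ collects the terms indexed outside $F$ and is regular along $t_1=0$. Expanding the minor, we see that $c\neq0$ and that some minor of $H'$ of size $\mu-1$, avoiding the first row and column, remains non-zero at $t_1=0$.

At $t_1=0$ this is a minor of $H(\tilde B)$, where $\tilde B$ consists of the images of the $b_k$, $k\notin F$, in $\K^m/\K e_1$. By induction $\tilde B$ has a non-splitting flag $G_1\subset\dots\subset G_{\mu-1}$. Since $c\neq 0$, the flag $F\subset F\cup G_1\subset\dots\subset F\cup G_{\mu-1}$ is non-splitting in $B$.
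\end{proof}

The second lemma is modelled on the classical fact that a general tangent hyperplane touches a variety along a linear space (see \cite[Chapter~1]{GKZ}), which also underlies \cite{FI}.

\begin{lemma}\label{lem:kernel}
$\tau(B)\le\mu(B)$.
\end{lemma}

\begin{proof}
Let $U_R$ and $W_R$ be the row span and the kernel of $A$ over $R$. They are orthogonal complements in $R^n$, and both are stable under every $\K$-derivation of $R$. We multiply and divide vectors of $R^n$ coordinatewise, and put $x=(x_1,\dots,x_n)$. Each $w\in W_R$ has the form $w_i=\langle b_i,z\rangle$ for a unique $z\in R^m$. The derivation $\partial_w=\sum z_k\,\partial/\partial t_k$ satisfies $\partial_wx=w$. Moreover $H(B)z=\sum(w_i/x_i)\,b_i$, so
$$N=\{y\in W_R:\ y/x\in U_R\}$$
has dimension $m-\mu$. For $y\in N$ and $u=y/x$, differentiating $y=ux$ gives
\begin{equation}\label{eq:leibniz}
\partial_wy=(\partial_wu)\,x+uw\qquad(w\in W_R).
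\end{equation}
Pair this with $u$. Since $\langle u,\partial_wy\rangle=0$ and $\langle u,(\partial_wu)x\rangle=\langle\partial_wu,y\rangle=0$, we get $\langle u^2,w\rangle=0$ for all $w\in W_R$, that is, $u^2\in U_R$. Taking $w=y$ in \eqref{eq:leibniz} now gives $(\partial_yy)/x=\partial_yu+u^2\in U_R$. Hence $\partial_yy\in N$.

Let $\cP$ be the partition of $[n]$ in which $i$ and $k$ share a block when $y_i/x_i=y_k/x_k$ for all $y\in N$. Let $E\subset R^n$ be the algebra of vectors that are constant on each block, so that $N\subset W_R\cap Ex$. Choose $J\subset[n]$ such that the coordinate projection $N\to R^J$ is an isomorphism. The vectors $y\in N$ with $y|_J\in\K^J$ form a $\K$-vector space that spans $N$ over $R$. As $\K$ is infinite, we can fix one of them for which $u=y/x$ takes different values on different blocks. Then $E=R[u]$ by Lagrange interpolation.

The vector $\partial_yy\in N$ vanishes on $J$, so it is zero. Thus $\partial_yu=-u^2$, and $\partial_y(u^k)=-k\,u^{k+1}$. Since the characteristic is zero and $U_R$ contains $(1,\dots,1)$ and $u$, it contains all powers of $u$. Hence it contains the indicator vector $\mathbf 1_P$ of each block, and $\cP$ is a Cayley partition.

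Finally, let $V=W_R+Ex$. Since $\partial_wu\in E$, equation \eqref{eq:leibniz} shows that $uV\subset V$, and therefore $EV\subset V$. So $V$ contains the direct sum of the spaces $\mathbf 1_PW_R$, whose dimensions are $\rank P$. We conclude that
$$\sum_{P\in\cP}\rank P\ \le\ \dim V\ \le\ m+|\cP|-\dim N\ =\ |\cP|+\mu,$$
which gives $\tau(B)\le\mu$.
\end{proof}

\begin{theorem}\label{th:defect}
Let $A$ be a homogeneous non-pyramidal configuration over a field of characteristic zero, with Gale dual $B$. Then $\lambda(B)=\mu(B)=\tau(B)$. If $A$ is integral, then
$$\defect(X_A)=m-1-\lambda(A)=n-1-\rho(A)=d-\iota(A)=m-1-\tau(B).$$
\end{theorem}

\begin{proof}
By the two lemmas, the first assertion reduces to the inequality $\lambda(B)\le\tau(B)$ (compare \cite[Proposition~4.15]{CD} and \cite[Proposition~3.16]{S}). Take a non-splitting flag $F_1\subset\dots\subset F_\ell$ and a Cayley partition $\cP$. For a fixed block $P$, the distinct sets $F_j\cap P$ other than $\emptyset$ and $P$ have distinct ranks, strictly between $0$ and $\rank P$. So $\fs(F_j\cap P)$ takes at most $\rank P-1$ non-zero values. The $\ell$ independent vectors $\fs(F_j)=\sum_P\fs(F_j\cap P)$ lie in the span of all these values, and thus $\ell\le\sum_P(\rank P-1)$.

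Now let $A$ be integral and $\K=\C$. A hyperplane with coefficients $c_i$ is tangent to $X_A$ at the point $(z^{-a_i})_i$ of the dense torus orbit exactly when $(c_iz^{-a_i})_i\in W$. So, as in \cite[Proposition~4.1]{DFS}, the cone over $X_A^\vee$ is the closure of the image of
$$(\C^*)^{d+1}\times W\to\C^n,\qquad(z,w)\mapsto(z^{a_i}w_i)_i .$$
At a general point, divide the $i$-th coordinate of the differential by $z^{a_i}w_i$. Its image becomes the sum of the row span of $A$ and the space $\{y/w:y\in W\}$. The map $u\mapsto\sum u_ib_i$ has the first summand as its kernel, and it takes the second onto the image of $H(B)$ evaluated at $w$. Hence the cone has dimension $d+1+\mu$, and $\defect(X_A)=m-1-\mu$. Theorems~\ref{th:flags} and~\ref{th:circuits} give the remaining equalities.
\end{proof}

\begin{remark}
Unlike Theorems~\ref{th:flags} and~\ref{th:circuits}, Lemma~\ref{lem:kernel} needs the hypothesis on the characteristic. In Ito's example \cite[Example~4.5]{CD}, $B$ consists of the seven non-zero vectors of $\mathbb F_2^3$, and $\lambda(B)=1$ while $\tau(B)=2$.
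\end{remark}

\end{document}
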